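\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem*{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Zp}{\Z_p}
\newcommand{\Qp}{\Q_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LO}{\Lambda_{\OO}}
\DeclareMathOperator{\Gal}{Gal}
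\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ch}{char}

\title[The supersingular CM main conjecture by Cramer's rule]
{The supersingular main conjecture for CM elliptic curves by Cramer's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kobayashi's main conjecture says that the signed $p$-adic $L$-functions of an
elliptic curve generate the characteristic ideals of the duals of its signed
Selmer groups. For curves with complex multiplication, Pollack and Rubin deduced
it from Rubin's two-variable main conjecture. In this paper we give a direct
proof, which does not assume any main conjecture or Euler system bound and does
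not use Kolyvagin's derivative classes. Auxiliary primes deform the matrix that
computes Galois cohomology into a generic one. Cramer's rule then gives one
divisibility, and the class number formula for a single number field and its
subfields gives equality.
\end{abstract}

\maketitle

\section*{Introduction}

Let $E$ be an elliptic curve over $\Q$, and let $p$ be an odd prime of good
reduction with $a_p=0$. Over the cyclotomic $\Zp$-extension $\Q_\infty$ of $\Q$,
the Iwasawa theory of $E$ comes in two halves. Pollack \cite{Po} constructed two
$p$-adic $L$-functions $\LL_E^\pm$ in the Iwasawa algebra $\Lambda$. Kobayashi
\cite{Ko} defined two Selmer groups $\Sel_p^\pm(E/\Q_\infty)$ and conjectured
that they are governed by these functions. Our purpose is to give a simpler proof
of the following case of his conjecture.

\begin{mainthm}[Pollack and Rubin \cite{PR}]
Suppose that $E/\Q$ has complex multiplication and has good supersingular
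reduction at a prime $p>2$. Then for each sign,
$\Hom(\Sel_p^\pm(E/\Q_\infty),\Qp/\Zp)$ is a torsion $\Lambda$-module with
characteristic ideal $\LL_E^\pm\Lambda$.
\end{mainthm}

The definitions are recalled in Section~\ref{selmer}. The proof in \cite{PR}
rests on
\begin{itemize}
\item Rubin's two-variable main conjecture \cite{Ru1}, proved by Kolyvagin's
method in the layers of a $\Zp^2$-extension,
\item structure theorems for the local and global units in that tower,
\item Greenberg's theorem on pseudo-null submodules \cite{Gre}, which is needed to
carry characteristic ideals from two variables to one,
\item Kobayashi's determination of the groups of local points.
\end{itemize}
Later work in this direction also depends on Kolyvagin's method. Burungale and
Flach \cite{BF} replace the classical descent by a descent of determinants, but
start from the two-variable main conjecture of \cite{JK}. B\"uy\"ukboduk \cite{Bu}
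uses Kolyvagin systems. The recent extension of the theorem by Forr\'as and Lei
\cite{FL} follows the route of \cite{PR}.

We assume none of the four items above. Apart from textbook number theory and
Galois cohomology, we quote only the norm relations and the Kronecker limit formula
for elliptic units, the explicit reciprocity law, Honda's isomorphism criterion for
formal groups, and Rohrlich's nonvanishing theorem. The earlier proof needs each of
these as well.

Here is the argument in outline. Let $K$ be the field of complex multiplication.
For each faithful character $\eta$ of $\Gal(K(E[p])/K)$, the Iwasawa cohomology
groups $H^1$ and $H^2$ attached to $\eta$ are the kernel and cokernel of an
$s\times(s+1)$ matrix $A$. The kernel contains two natural vectors: the elliptic
unit $z$, and the vector $\delta(A)$ of signed maximal minors.
\begin{itemize}
\item[(a)] By adjoining $s(s+1)$ tamely ramified extensions we deform $A$ to a
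matrix whose entries are independent variables, and $z$ deforms with it. The kernel
of such a matrix is generated by its vector of minors. Hence $z=h_\eta\delta(A)$
with $h_\eta$ integral.
\item[(b)] The analytic class number formula says that the product over $\eta$ of
the constant terms of the $h_\eta$ is a unit. Hence every $h_\eta$ is a unit.
\item[(c)] Minors commute with every ring homomorphism, so the identity
$z=h_\eta\delta(A)$ can be restricted to $\Q_\infty$. There the reciprocity law
turns $z$ into $\LL_E^\pm$, and global duality gives the theorem.
\end{itemize}

The closest precedent for (a) is the work of Xu \cite{Xu}, which develops ideas of
OpenAI \cite{Op} and of Fan and Wan (see \cite[\S\S1.5, 1.7]{Xu} for these
attributions). One finds there tame primes with invertible Euler factors, a cochain
and commutator argument which makes a first-order deformation generic, and a bound
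by maximal minors. That argument takes place over the discrete valuation ring
$\Lambda_{(p)}$, and in \cite{Xu} the other height-one primes are treated by the
usual Euler system bound. We work instead at the maximal ideal. This is possible
because a Galois element acts on $E[p^\infty]$ as $-1$. Using one prime for each
entry of $A$ then gives the whole divisibility at once. Earlier, Gras \cite{Gra}
proposed inert auxiliary primes as a route to the real abelian main conjecture,
conditionally on a capitulation conjecture. Our passage to the limit is the
patching of Taylor and Wiles \cite{TW}, and the use of the class number formula in
(b) is the classical one, as in \cite{Ru1}. The local points and Coleman maps of
Section~\ref{selmer} are Kobayashi's; we prove the little that we need about them.

Section~\ref{setup} fixes notation. Section~\ref{selmer} relates the Selmer groups
to Iwasawa cohomology, and Sections~\ref{matrix} and~\ref{units} introduce $A$ and
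$z$. Steps (a), (b) and (c) are carried out in Sections~\ref{generic}, \ref{cnf}
and~\ref{final}.

\section{The setup}\label{setup}

Let $E$ and $p$ be as in the theorem. Then $K$ has class number one, $p$ is inert
in $K$, and $a_p=0$. In particular $p\nmid|\OO_K^\times|$. Let $N_E$ be the
conductor of $E$, let $\omega_E$ be a N\'eron differential, and let $\Omega_E$ be
its real period. Since $E[p]$ is irreducible, a cyclic $\Q$-isogeny from $E$ has
degree prime to $p$. It preserves the Selmer groups and changes $\Omega_E$ by a
rational $p$-adic unit. So we may assume that $\mathrm{End}(E)=\OO_K$.

Put $\OO=\OO_K\otimes\Zp$, $k=\OO/p\OO$ and $T=T_p(E)$. Let
$\rho:G_K\to\OO^\times$ give the action on $T$. The norm of $\rho$ to $\Zp^\times$
is the cyclotomic character $\kappa$. Let $S$ be the set of primes of $K$ dividing
$pN_E$, let $\ff$ be the conductor of the Hecke character of $E$, and write
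$K(\fn)$ for the ray class field modulo $\fn$. We use the following facts from the
theory of complex multiplication (see \cite[\S5]{Ru2}).
\begin{itemize}
\item $\rho$ maps the inertia group at $p$ onto $\OO^\times$, and
$K(E[p^m])\subset K(\ff p^m)$.
\item The primes dividing $\ff$ are those of $S-\{p\}$. At each of them $\rho$ maps
the inertia group onto a nontrivial subgroup of $\OO_K^\times$.
\end{itemize}
(The prime ramified in $K/\Q$ does divide $\ff$. Otherwise an element of its
inertia group over $\Q$ would act on $T$ as a semilinear involution, and so would
have determinant $-1$.)

Let $F=K(E[p])$ and $\KK=K(E[p^\infty])$. Then $\Gal(\KK/K)=\Delta\times\mathcal G$,
where $\Delta\cong\Gal(F/K)$ is cyclic of order $p^2-1$ and $\mathcal G\cong\Zp^2$.
Let $\iota\in\Delta$ be the element of order two, so that $\rho(\iota)=-1$ and
$\kappa(\iota)=1$. Let $\Q_n$ be the $n$-th layer of $\Q_\infty$ and $\Q_{n,p}$ its
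completion at $p$. Put $G_n=\Gal(\Q_n/\Q)$, $\Gamma=\Gal(\Q_\infty/\Q)$, and
\[
\Lambda=\Zp[[\Gamma]],\qquad \LO=\Lambda\otimes\OO,\qquad R=\OO[[\mathcal G]].
\]
Galois groups act on duals by $(\sigma f)(x)=f(\sigma^{-1}x)$. We fix embeddings of
$\bar\Q$ into $\mathbf C$ and $\bar\Q_p$.

Suppose $\eta:\Delta\to\OO^\times$ is a faithful character. Denote reduction modulo
$p$ by a bar, and put $\phi=\bar\kappa\bar\eta^{-1}$. Then
\begin{equation}\label{chars}
\bar\eta(\iota)=\phi(\iota)=-1,\qquad \bar\eta\ne\phi,\qquad
\text{$\bar\eta$ and $\phi$ are ramified at every $v\in S$.}
\end{equation}
For the second assertion, $\bar\eta^2$ has order $(p^2-1)/2$ while $\bar\kappa$ has
order $p-1$. For the third, $F/K$ is totally ramified at $p$, and at the other
primes of $S$ it is ramified while $\bar\kappa$ is not. Similarly $E(K_v)[p]=0$ for
$v\in S$. Since $K\Q_n/K$ is a $p$-extension, it follows that
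\begin{equation}\label{notors}
\text{$E$ has no $p$-torsion over any completion of $\Q_n$ at a prime dividing $pN_E$.}
\end{equation}

\begin{definition}
A prime $\fq\nmid 6pN_E$ of $K$ is \emph{auxiliary} if its Frobenius in $\Gal(F/K)$
is $\iota$. In that case $\N\fq\equiv1\pmod p$. Fix one auxiliary prime $\fa$. The
letter $Q$ will denote a finite set of auxiliary primes different from $\fa$, and
$\Sigma=S\cup Q$. We write $K_\Sigma$ for the maximal extension of $K$ unramified
outside $\Sigma$, and $G_\Sigma=\Gal(K_\Sigma/K)$.
\end{definition}

The field $K_S$ is also the maximal extension of $\Q$ unramified outside
$pN_E\infty$. We put
\[
\HH^i=\varprojlim_n H^i(K_S/\Q_n,T).
\]

\section{The signed Selmer groups}\label{selmer}

Let $\eps=\pm1$. Write $\hat E(\Q_{n,p})$ for the kernel of reduction in
$E(\Q_{n,p})$, which has index $p+1$, and $\Tr_{n/m}$ for the trace from level $n$
to level $m$. By \eqref{notors} the formal logarithm $\log_E$ is injective on
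$\hat E(\Q_{n,p})$.

\begin{definition}
Let $E^\eps(\Q_{n,p})$ be the group of $x\in E(\Q_{n,p})$ such that
$\Tr_{n/m}x\in E(\Q_{m-1,p})$ whenever $0<m\le n$ and $(-1)^m=-\eps$. Let
$\hat E^\eps$ be the union over $n$ of the groups
$E^\eps(\Q_{n,p})\cap\hat E(\Q_{n,p})$. Then $\Sel_p^\eps(E/\Q_\infty)$ consists of
the classes in $H^1(\Q_\infty,E[p^\infty])$ which are locally trivial away from $p$
and lie in the Kummer image of $\hat E^\eps\otimes\Qp/\Zp$ at $p$. We write
$X^\eps$ for its Pontryagin dual.
\end{definition}

Thus a point of $\hat E(\Q_{n,p})$ lies in $\hat E^\eps$ exactly when its logarithm
has zero component at every character of order $p^m>1$ with $(-1)^m=-\eps$.

Fix a generator $\gamma$ of $\Gamma$ and a compatible system of primitive roots of
unity $\zeta_{p^n}$. Let $\nu_m=\sum_{i=0}^{p-1}\gamma^{ip^{m-1}}$, and let
$\omega_n^\eps$ be the product of the $\nu_m$ with $1\le m\le n$ and $(-1)^m=\eps$.
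For a character $\chi$ of $\Gamma$ of order $p^n>1$, put
$\tau(\chi)=\sum\chi(\sigma)\zeta_{p^{n+1}}^\sigma$, summed over
$\Gal(\Q(\mu_{p^{n+1}})/\Q)$. Pollack's function $\LL_E^\eps\in\Lambda$ is
determined by
\begin{equation}\label{interp}
\chi(\LL_E^\eps)=(-1)^{[n/2]+1}\,\frac{\tau(\chi)}{\chi(\omega_n^{-\eps})}\,
\frac{L(E,\chi^{-1},1)}{\Omega_E}
\qquad\text{for $\chi$ of order $p^n>1$, $(-1)^n=\eps$.}
\end{equation}
Only finitely many of these $L$-values vanish, by Rohrlich's theorem \cite{Ro}.
Hence $\LL_E^\eps\neq0$.

\begin{remark}
We label the two functions as Kobayashi does, so that $\LL_E^\eps$ and
$\hat E^\eps$ involve the same characters. The interpolation formulas displayed in
\cite[\S7]{PR} carry the opposite labels, which are those of \cite{Po}. The matching
of functions with Selmer groups intended there is the one above; compare the proof
of \cite[Theorem 8.4]{PR}.
\end{remark}

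\begin{lemma}[Kobayashi]\label{points}
There are points $d_n\in\hat E(\Q_{n,p})$, for $n\ge0$, such that
\begin{itemize}
\item[(i)] $\Tr_{n/n-1}d_n=-d_{n-2}$ for $n\ge2$;
\item[(ii)] $\sum_{\sigma\in G_n}\chi(\sigma)\log_E(d_n^\sigma)=\tau(\chi)$ if
$\chi$ has order $p^n>1$;
\item[(iii)] each of $d_0$ and $\Tr_{1/0}d_1$ generates $\hat E(\Qp)$ over $\Zp$.
\end{itemize}
\end{lemma}

\begin{proof}
Honda's criterion \cite[Theorem 2]{Ho} says that if two series in
$X+X^2\Qp[[X]]$ both satisfy
\[
pf(X)+f(X^{p^2})\in p\Zp[[X]],
\]
then the composite of one with the inverse of the other has coefficients in $\Zp$.
We apply it to $\log_E$ and $(1+p)\ell$, where
\[
\ell(X)=\sum_{j\ge0}(-p)^{-j}\bigl((1+X)^{p^{2j}}-1\bigr).
\]
Both series have integral derivative, so by Taylor's formula they preserve
congruences modulo $p$ between series in $X\Zp[[X]]$. Since $a_p=0$ we have
$[-p](X)\equiv X^{p^2}\pmod p$, and this gives the condition for $\log_E$. For
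$\ell$ it follows from $p\ell(X)+\ell((1+X)^{p^2}-1)=pX$.

As $\log_E\hat E(\Qp)=p\Zp$, we conclude that
$l_n=\frac p{p+1}+\ell(\zeta_{p^{n+1}}-1)$ is the logarithm of a point of $\hat E$
over $\Qp(\mu_{p^{n+1}})$. Let $d_n$ be the trace of that point to $\Q_{n,p}$. With
$l_{-2}=l_{-1}=p/(p+1)$ we have
\[
l_n=\zeta_{p^{n+1}}-l_{n-2}/p\qquad(n\ge0).
\]
This gives (i) and (ii). It also gives $\log_Ed_0=-2p/(p+1)$ and
$\log_E\Tr_{1/0}d_1=-(p-1)p/(p+1)$, which proves (iii).
\end{proof}

By (i), $d_n\in\hat E^\eps$ when $(-1)^n=\eps$.

\begin{proposition}\label{coleman}
There is a $\Lambda$-isomorphism $\Col^\eps:\Hom(\hat E^\eps,\Zp)\to\Lambda$ such
that, whenever $(-1)^n=\eps$,
\begin{equation}\label{col}
\sum_{\sigma\in G_n}f(d_n^\sigma)\sigma=(-1)^{[n/2]}\,\omega_n^{-\eps}\Col^\eps(f)
\qquad\text{in }\Zp[G_n].
\end{equation}
\end{proposition}

\begin{proof}
The left side of \eqref{col} vanishes at the characters of order $p^m>1$ with
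$(-1)^m=-\eps$. So it equals $(-1)^{[n/2]}\omega_n^{-\eps}g_n$ for a unique
$g_n\in\Lambda/(\gamma-1)\omega_n^\eps\Lambda$. Under $\Zp[G_{n+2}]\to\Zp[G_n]$,
both the left side and the factor $(-1)^{[n/2]}\omega_n^{-\eps}$ at level $n+2$ map
to $-p$ times their counterparts at level $n$. Hence the $g_n$ are compatible, and
we define $\Col^\eps(f)$ to be their limit.

By means of $\log_E$, each character of $\Gamma$ occurs at most once in
$\hat E^\eps\otimes\bar\Q_p$. By Lemma~\ref{points}(ii) and (iii), each one that
occurs does so already in the span of the conjugates of the $d_n$ with
$(-1)^n=\eps$. Thus $\Col^\eps$ is injective.

The value of $\Col^\eps(f)$ at the trivial character is $f(d)$, where $d$ is $d_0$
or $\Tr_{1/0}d_1$. If $d=px$ with $x\in\hat E^\eps$, then $x$ is fixed by $\Gamma$
because of \eqref{notors}, contrary to Lemma~\ref{points}(iii). So
$d\otimes p^{-1}$ is nonzero in $\hat E^\eps\otimes\Qp/\Zp$. The Pontryagin dual of
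this group is $\Hom(\hat E^\eps,\Zp)$, so $f(d)$ is a unit for some $f$. Then
$\Col^\eps(f)\in\Lambda^\times$, and $\Col^\eps$ is surjective.
\end{proof}

The local Tate pairings at $p$ give a map $\HH^1\to\Hom(\hat E^\eps,\Zp)$. We write
$\Col^\eps$ also for the resulting map $\HH^1\to\Lambda$.

\begin{proposition}\label{pt}
There is an exact sequence
$\HH^1\xrightarrow{\ \Col^\eps\ }\Lambda\longrightarrow X^\eps\longrightarrow
\HH^2\longrightarrow0$.
\end{proposition}

\begin{proof}
The description of $\hat E^\eps$ by logarithms shows that it is saturated in
$\bigcup_n\hat E(\Q_{n,p})$. So the Kummer map is injective on
$\hat E^\eps\otimes\Qp/\Zp$. Let $\Sel^0$ be the group of everywhere locally trivial
classes in $H^1(\Q_\infty,E[p^\infty])$. In the limit over $n$, the Poitou--Tate
sequence \cite[Theorem I.4.10]{Mi} gives an exact sequence
\[
0\to\Sel^0\to\Sel_p^\eps(E/\Q_\infty)\to\hat E^\eps\otimes\Qp/\Zp
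\to\Hom(\HH^1,\Qp/\Zp).
\]
It also identifies the dual of $\Sel^0$ with $\HH^2$, because the local groups
$H^2(\Q_{n,v},T)$ for $v\mid pN_E$ vanish by \eqref{notors} and local duality. Now
dualize and apply Proposition~\ref{coleman}.
\end{proof}

\section{Galois cohomology as a matrix}\label{matrix}

Fix a faithful character $\eta$ of $\Delta$, and put
\[
V=H^1(G_S,k(\phi)),\qquad
W=\ker\Bigl(H^1(G_S,k(\bar\eta))\to\bigoplus_{v\in S}H^1(K_v,k(\bar\eta))\Bigr),
\qquad s=\dim_kW.
\]

\begin{definition}
A \emph{lift} of $\bar\eta$ is a continuous character $\Psi:G_\Sigma\to B^\times$
reducing to $\bar\eta$, where $B$ is a complete noetherian local $\OO$-algebra with
maximal ideal $\fm_B$ and residue field $k$. We let $T_\Psi$ be the module $B$ with
$G_\Sigma$ acting by $\kappa\Psi^{-1}$. Its reduction is $k(\phi)$.
\end{definition}

The auxiliary primes do not affect cohomology. Indeed, for a $p$-adic $G_S$-module
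$M$ the localization sequence \cite[III.1]{So} reads
\[
\cdots\to H^i(G_S,M)\to H^i(G_\Sigma,M)\to
\bigoplus_{\fq\in Q}H^{i-1}(\OO_K/\fq,M(-1))\to\cdots.
\]
If $M$ is $k(\phi)$, $k(\bar\eta)$, or $T_\Psi$ with $\Psi$ unramified at $Q$, then
$\Fr_\fq$ acts on $M(-1)$ by a scalar congruent to $-1$. So in these cases
\begin{equation}\label{inflation}
H^i(G_S,M)\xrightarrow{\ \sim\ }H^i(G_\Sigma,M)\qquad\text{for all $i$.}
\end{equation}

\begin{proposition}\label{complex}
\textup{(i)} The Poitou--Tate pairing
$\langle\ ,\ \rangle:W\times H^2(G_\Sigma,k(\phi))\to k$ is perfect, and
$\dim_kV=s+1$.

\textup{(ii)} For every lift $\Psi$ there is an $s\times(s+1)$ matrix $A_\Psi$ with
entries in $\fm_B$ such that $R\Gamma(G_\Sigma,T_\Psi)$ is represented by
\[
B^{s+1}\xrightarrow{\ A_\Psi\ }B^s\qquad\text{in degrees $1$ and $2$.}
\]
This matrix is unique up to change of bases. Its formation commutes with passing to
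a quotient of $B$ and with enlarging $Q$.
\end{proposition}

\begin{proof}
For $v\in\Sigma$, both $\bar\eta$ and $\phi$ are nontrivial on $G_{K_v}$. Hence
$H^2(K_v,k(\phi))=0$ by local duality, and $H^1(K_v,k(\bar\eta))=0$ if $v\in Q$.
With \eqref{inflation}, the first assertion is now Poitou--Tate duality. The groups
$H^i(G_\Sigma,k(\phi))$ vanish for $i\ne1,2$, and $K$ has one infinite place, which
is complex. So Tate's Euler characteristic formula gives $\dim V=s+1$.

It is a general fact \cite[Proposition 1.6.5]{FK} that $R\Gamma(G_\Sigma,T_\Psi)$ is
a perfect complex of $B$-modules whose formation commutes with derived base change.
Over a local ring, a perfect complex is represented by a finite free complex whose
differentials vanish modulo $\fm_B$, and this is unique up to isomorphism. Reducing
modulo $\fm_B$ shows that its ranks are the dimensions of the
$H^i(G_\Sigma,k(\phi))$. Thus (ii) follows from (i) and \eqref{inflation}.
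\end{proof}

We identify $H^1(G_\Sigma,T_\Psi)$ with $\ker A_\Psi\subset B^{s+1}$. For any
$s\times(s+1)$ matrix $A$, with columns numbered from $0$ to $s$, let $\delta(A)$ be
the vector whose $j$-th entry is $(-1)^j$ times the minor omitting column $j$. (If
$s=0$ then $\delta(A)=1$.) By Cramer's rule, $A\,\delta(A)=0$.

\begin{lemma}\label{cramer}
Let $A$ be an $s\times(s+1)$ matrix over a regular local ring $B$.
\begin{itemize}
\item[(i)] If $\delta(A)\ne0$, then $\ker A$ is torsion-free of rank one, and
$\ker A/B\delta(A)$ and $\coker A$ are torsion modules with the same characteristic
ideal.
\item[(ii)] If the entries of $A$ lie in $\fm_B$ and are linearly independent in
$\fm_B/\fm_B^2$, then $\ker A=B\delta(A)$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i), $A$ has rank $s$. Localize at a height-one prime and change bases so that
$A=(0\mid\mathrm{diag}(a_1,\dots,a_s))$. Both modules then have length equal to the
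valuation of $a_1\cdots a_s$.

In (ii), the initial forms of the entries are independent variables in the
polynomial ring $\mathrm{gr}\,B$. The initial form of the $j$-th minor is a nonzero
polynomial in the variables outside column $j$. So the initial form of a common
divisor of all the minors involves no variable, and that divisor is a unit. Since
$B$ is factorial and $\ker A$ has rank one, $\delta(A)$ generates $\ker A$.
\end{proof}

\section{Elliptic units and $L$-values}\label{units}

For an ideal $\fn$ divisible by $p\ff$ and prime to $\fa$, let
$\theta_\fn\in\OO_{K(\fn)}^\times$ be the elliptic unit attached to $\fa$ and $\fn$
in \cite[\S15.5]{Ka}. It has the following classical properties (see also
\cite[\S3.2]{JK}). For a prime $\fq\neq\fa$,
\begin{equation}\label{norm}
N_{K(\fn\fq)/K(\fn)}\theta_{\fn\fq}=
\begin{cases}\theta_\fn&\text{if }\fq\mid\fn,\\
\theta_\fn^{\,1-\Fr_\fq^{-1}}&\text{if }\fq\nmid\fn.\end{cases}
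\end{equation}
For a nontrivial complex character $\xi$ of $\Gal(K(\fn)/K)$, Kronecker's limit
formula gives
\begin{equation}\label{kronecker}
\sum_\sigma\xi(\sigma)\log|\theta_\fn^\sigma|^2\doteq
\bigl(\N\fa-\xi(\Fr_\fa)^{-1}\bigr)L'_\fn(\xi,0).
\end{equation}
Here the subscript on $L$ indicates that the Euler factors dividing $\fn$ are
removed, and $\doteq$ means equality up to a sign and a power of $2$, which depend
on normalizations.

Suppose a lift $\Psi$ factors through the Galois group of
$\bigcup_mK(\ff p^m\mathfrak Q)$, where $\mathfrak Q=\prod_{\fq\in Q}\fq$. By Kummer
theory and Shapiro's lemma, the norm-compatible sequence
$(\theta_{\ff p^m\mathfrak Q})_{m\ge1}$ defines a class
\[
z_{\Psi,Q}\in H^1(G_\Sigma,T_\Psi),
\]
compatibly with change of $B$. Write $z_\Psi=z_{\Psi,\emptyset}$. If $\Psi$ factors
through $\Gal(\KK/K)$, then \eqref{norm} gives
\begin{equation}\label{euler}
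z_{\Psi,Q}=\prod_{\fq\in Q}\bigl(1-\Psi(\Fr_\fq)^{-1}\bigr)\cdot z_\Psi .
\end{equation}
Each factor in this product is congruent to $2$ modulo $\fm_B$, so it is a unit.

Besides $\eta$ itself we need two characters of $\Gal(\KK/K)$. The first is the lift
\[
\Psi_\eta:\Delta\times\mathcal G\to R^\times,\qquad(\sigma,g)\mapsto\eta(\sigma)g .
\]
The second is $\Psi_E$, the product of $\kappa\rho^{-1}$ with the tautological
character $G_K\to\Gamma\subset\LO^\times$. Since $\kappa\rho^{-1}$ is the conjugate
of $\rho$, the restriction $\eta_E$ of $\Psi_E$ to $\Delta$ is faithful. Moreover
$\Psi_E$ is the image of $\Psi_{\eta_E}$ under the surjection $R\to\LO$ given by
$g\mapsto\Psi_E(g)$. We have
\begin{equation}\label{shapiro}
H^i(G_S,T_{\Psi_E})=\varprojlim_nH^i(K_S/K\Q_n,T)=\HH^i\otimes\OO .
\end{equation}
The first equality is Shapiro's lemma. The second holds because $\Gal(K/\Q)$ has
order prime to $p$ and acts $\OO$-semilinearly on the middle group.

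Let $\exp^*$ denote the dual exponential map at $p$. If $c\in H^1(\Q_{n,p},T)$ and
$\exp^*c=a\,\omega_E$, then the Tate pairing of $x\in\hat E(\Q_{n,p})$ with $c$ is
$\Tr_{\Q_{n,p}/\Qp}(a\log_Ex)$.

\begin{theorem}[Wiles \cite{Wi}, Coates and Wiles \cite{CW}]\label{erl}
There is a unit $u\in\LO^\times$ with the following property. For every $n$, the
image of $uz_{\Psi_E}$ in $H^1(K_S/K\Q_n,T)$ has dual exponential $a_n\omega_E$,
where $a_n\in K\Q_n$ and
\[
\sum_{\sigma\in G_n}\chi(\sigma)a_n^\sigma=\frac{L_{(p)}(E,\chi,1)}{\Omega_E}
\qquad\text{for every character $\chi$ of $G_n$.}
\]
\end{theorem}

\begin{proof}
This is the explicit reciprocity law in the form given in
\cite[Proposition 15.9]{Ka}, for the Hecke character of $E$ and the field $K\Q_n$.
The unit $u$ accounts for two normalizations. Kato divides the elliptic units by
$\N\fa-\Fr_\fa$, which acts through an element of $\LO$ congruent to $2$. His
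period, taken with respect to an $\OO_K$-basis of $H^1(E(\mathbf C),\Z)$, differs
from $\Omega_E$ by an element of $K^\times$ prime to $p$, because $p$ is inert and
the least positive real period is not divisible by $p$ in the period lattice.
\end{proof}

\begin{corollary}\label{zetaL}
The $\OO$-linear extension of $\Col^\eps$ to $\HH^1\otimes\OO$ sends $uz_{\Psi_E}$
to $-\LL_E^\eps$.
\end{corollary}

\begin{proof}
Summing over $\chi$ shows that $a_n$ is real, so $a_n\in\Q_n$. Write
$uz_{\Psi_E}=z'+\sqrt D\,z''$ with $z',z''\in\HH^1$, where $D$ is the discriminant
of $K$. Since $\exp^*$ commutes with $\Gal(K/\Q)$, the dual exponentials of $z'$ and
$z''$ at level $n$ are $a_n\omega_E$ and $0$. Hence $\Col^\eps(z'')=0$. If $\chi$ has
order $p^n>1$ and $(-1)^n=\eps$, then its value on the left side of \eqref{col} for
$z'$ is
\[
\Bigl(\sum_{\sigma\in G_n}\chi(\sigma)\log_Ed_n^\sigma\Bigr)
\Bigl(\sum_{\sigma\in G_n}\chi^{-1}(\sigma)a_n^\sigma\Bigr)
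=\tau(\chi)\frac{L(E,\chi^{-1},1)}{\Omega_E}.
\]
Comparison with \eqref{interp} gives $\Col^\eps(z')=-\LL_E^\eps$.
\end{proof}

\section{The generic matrix}\label{generic}

We now carry out step (a) of the introduction.

\begin{theorem}\label{divisible}
For every faithful character $\eta$ of $\Delta$ there is an $h_\eta\in R$ such that
$z_{\Psi_\eta}=h_\eta\,\delta(A_{\Psi_\eta})$.
\end{theorem}

The proof needs one lemma. For $r\ge1$ let $\PP_r$ be the set of auxiliary primes
$\fq\ne\fa$ with $\N\fq\equiv1\pmod{p^r}$. For such a prime, $K(\fq)/K$ is totally
ramified at $\fq$, with cyclic group $(\OO_K/\fq)^\times/\OO_K^\times$. Fix a
surjection
\[
\lambda_\fq:\Gal(K(\fq)/K)\to\Z/p^r\Z .
\]
For $Q\ni\fq$, define a linear form $\Phi_\fq$ on $W\otimes_kV$ by
$\Phi_\fq(y\otimes x)=\langle y,\,x\cup\bar\lambda_\fq\rangle$.

\begin{lemma}\label{span}
The form $\Phi_\fq$ does not depend on $Q$, and the $\Phi_\fq$ with $\fq\in\PP_r$
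span the dual of $W\otimes_kV$.
\end{lemma}

\begin{proof}
Let $w=\sum_iy_i\otimes x_i$ be nonzero, and represent the $y_i$ and $x_i$ by
cocycles on $G_S$. We will compute $\Phi_\fq(w)$ and find a $\fq$ for which it is
not zero. For each prime $v$ which lies in $S$ or is auxiliary, write
$y_i=db_{i,v}$ on $G_{K_v}$, with $b_{i,v}\in k(\bar\eta)$. Tate's formula for the
pairing (\cite[\S3]{Ta}, \cite[I.4]{Mi}) says that for $2$-cocycles $u_i$ on
$G_\Sigma$ with values in $k(\phi)$,
\begin{equation}\label{tate}
\sum_i\langle y_i,u_i\rangle=\sum_{v\in\Sigma}\inv_v\Bigl(\sum_ib_{i,v}\cup u_i-f\Bigr).
\end{equation}
Here $f$ is any $k(1)$-valued $2$-cochain on $G_\Sigma$ with $df=\sum y_i\cup u_i$,
and $\inv_v$ is the invariant map $H^2(K_v,k(1))\to k$.

The cocycle $\sum y_i\cup x_i$ is locally trivial at the primes of $S$. Since $K$ has
class number one, $H^2(G_S,\mu_p)$ injects into the sum of the Brauer groups of the
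$K_v$ with $v\in S$. So there is a $1$-cochain $c:G_S\to k(1)$ with
\[
dc=\sum_iy_i\cup x_i .
\]
Then $e_v=\sum_ib_{i,v}\cup x_i-c$ is a cocycle on $G_{K_v}$, and it has a class in
$H^1(K_v,k(1))=K_v^\times\otimes k$. For auxiliary $v$ this class is unramified, so
it has valuation zero. The primes of $S$ are principal, so after adding to $c$ a
linear combination of Kummer cocycles of $S$-units, we may assume that $e_v$ has
valuation zero for $v\in S$ too.

Apply \eqref{tate} with $u_i=x_i\cup\bar\lambda_\fq$ and $f=c\cup\bar\lambda_\fq$.
Local units pair trivially with unramified characters, so only one term remains:
\[
\Phi_\fq(w)=\inv_\fq(e_\fq\cup\bar\lambda_\fq).
\]
This is independent of $Q$. As $\bar\lambda_\fq$ is ramified at $\fq$, it vanishes
only if the unramified homomorphism $e_\fq:G_{K_\fq}\to k(1)$ does. Let $g\in G_S$ be
the Frobenius of our chosen place above $\fq$. Since $\phi(g)=-1$ we have
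$x_i(g^2)=0$, and therefore $e_\fq(g^2)=-c(g^2)$.

Let $H=\Gal(K_S/\KK)$. Every element of $G_S$ above $\iota\in\Gal(\KK/K)$ fixes
$\mu_{p^\infty}$. By the Chebotarev theorem it is thus enough to find a $g$ above
$\iota$ with $c(g^2)\ne0$. Suppose there is none. Put
$\beta(g,g')=\sum_iy_i(g)x_i(g')$. On the kernel of $\kappa$, the equation defining
$c$ reads
\[
c(gg')=c(g)+c(g')-\phi(g)\beta(g,g').
\]
For $g$ above $\iota$ this gives $c(g^2)=2c(g)+\beta(g,g)$. For $h\in H$ we have
$x_i(hg)=x_i(h)+x_i(g)$, and likewise for $y_i$, so
\[
0=c\bigl((hg)^2\bigr)-c(g^2)=2c(h)+\beta(h,h)+\beta(g,h)-\beta(h,g).
\]
Replace $g$ by $h'g$, with $h'\in H$, and subtract. We obtain
\[
\beta(h,h')=\beta(h',h)\qquad\text{for all }h,h'\in H.
\]
Conjugating $h$ by $\sigma\in G_S$ multiplies the left side by $\bar\eta(\sigma)$ and
the right side by $\phi(\sigma)$. Since $\bar\eta\ne\phi$, it follows that $\beta$
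vanishes on $H\times H$. On the other hand, $V$ and $W$ inject into $\Hom(H,k)$ by
inflation-restriction, because the central element $\iota$ of $G_S/H$ acts as $-1$
on $k(\phi)$ and on $k(\bar\eta)$. Hence $w=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{divisible}]
Write $A=A_{\Psi_\eta}$ and $z=z_{\Psi_\eta}$. Let $m=s(s+1)$ and
$B=R[[t_1,\dots,t_m]]$. This is a compact regular local ring. Let $J_r$ be the ideal
generated by the elements $(1+t_j)^{p^r}-1$, so that $J_r\subset\fm_B^r$.

For each $r$, use Lemma~\ref{span} to choose $Q=\{\fq_1,\dots,\fq_m\}\subset\PP_r$
such that the $\Phi_{\fq_j}$ form a basis of the dual of $W\otimes V$. Consider the
lift
\[
\Psi=\Psi_\eta\prod_{j=1}^m(1+t_j)^{\lambda_{\fq_j}}:G_\Sigma\to(B/J_r)^\times .
\]
By Proposition~\ref{complex} we may choose bases so that $A_\Psi$ becomes $A$ at
$t=0$. By \eqref{euler}, a unit multiple of $z_{\Psi,Q}$ then becomes $z$ at $t=0$.
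Lift this matrix and this vector to $B$. We obtain $A_r$ and $z_r$ with
\begin{equation}\label{approx}
A_r|_{t=0}=A,\qquad z_r|_{t=0}=z,\qquad A_rz_r\equiv0\pmod{J_r}.
\end{equation}

Let $C_j$ be the coefficient of $t_j$ in $A_r$, reduced modulo $\fm_R$. Over the
quotient $k[t_j]/(t_j^2)$ of $B/J_r$, the matrix $A_\Psi$ becomes $t_jC_j$, and
$T_\Psi$ becomes the extension of $k(\phi)$ by itself on which $G_\Sigma$ acts by
$\phi\cdot(1-t_j\bar\lambda_{\fq_j})$. So $C_j$ is the matrix of the connecting map
$V\to H^2(G_\Sigma,k(\phi))$ of this extension. Up to sign, that map is cup product
with $\bar\lambda_{\fq_j}$. By the choice of $Q$, the matrices $C_1,\dots,C_m$ are
therefore a basis of the space of $s\times(s+1)$ matrices over $k$. It follows that
the $m$ entries of $A_r$ are linearly independent in $\fm_B/\fm_B^2$.

By compactness, a subsequence of the pairs $(A_r,z_r)$ converges to a pair
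$(A_\infty,z_\infty)$. The matrix $A_\infty$ agrees with some $A_r$ modulo $\fm_B^2$,
and $A_\infty z_\infty=0$ by \eqref{approx}. Lemma~\ref{cramer}(ii) shows that
$z_\infty\in B\,\delta(A_\infty)$. Now set $t=0$.
\end{proof}

\section{The class number formula}\label{cnf}

The next theorem is step (b).

\begin{theorem}\label{unit}
For every faithful $\eta$, the element $h_\eta$ of Theorem~\ref{divisible} is a unit
of $R$.
\end{theorem}

We first isolate the faithful characters in the class number formula. Let $U$ be the
unit group of $F$, let $C$ be its ideal class group, and let
$\theta=N_{K(p\ff)/F}\theta_{p\ff}\in U$. For a $\Delta$-module $M$, write $M^\eta$
for the $\eta$-eigenspace of $M\otimes\OO$, and $x^\eta$ for the projection to it of
$x\in M$. Lengths are taken over $\OO$.

\begin{lemma}\label{index}
For faithful $\eta$ the module $U^\eta/\OO\theta^\eta$ is finite, and
\[
\sum_{\eta\ \mathrm{faithful}}\len(U^\eta/\OO\theta^\eta)
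=\sum_{\eta\ \mathrm{faithful}}\len(C^\eta).
\]
\end{lemma}

\begin{proof}
For $x\in U$ and a nontrivial complex character $\xi$ of $\Delta$, put
\[
r_\xi(x)=L'(\xi,0)^{-1}\sum_{\sigma\in\Delta}\xi(\sigma)\log|x^\sigma|^2 .
\]
(The primitive $L$-function of $\xi$ has a simple zero at $0$.) A faithful $\xi$ is
ramified at every prime of $S$ and has $\xi(\Fr_\fa)=-1$. So for faithful $\xi$,
\eqref{kronecker} gives $r_\xi(\theta)\doteq\N\fa+1$, which is prime to $p$.

Let $e\in\Q[\Delta]$ be the sum of the idempotents of the faithful characters. By
Dirichlet's theorem there is an $x_0\in U$ with $r_\xi(x_0)\ne0$ for all $\xi\ne1$.
Put $x=\theta\,x_0^{a(1-e)}$, where $a$ is a large multiple of $|\Delta|$. Then
$r_\xi(x)\ne0$ for all $\xi\ne1$. At faithful characters we have
$r_\xi(x)=r_\xi(\theta)$ and $x^\eta=\theta^\eta$.

For $K\subset L\subset F$, let $h_L$ be the class number of $L$, let $\mu_L$ be its
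group of roots of unity, and let $U'_L$ be the group generated by $\mu_L$ and the
conjugates of $N_{F/L}x$ over $K$. In the following products, $\xi$ runs over the
nontrivial characters of $\Gal(L/K)$. By the group determinant formula
\cite[Lemma 5.26]{Wa}, the regulator of $U'_L$ is
$[L:K]^{-1}\prod|r_\xi(x)L'(\xi,0)|$. By the analytic class number formula, the
regulator of $L$ is $|\mu_L|\,|\mu_K|^{-1}h_L^{-1}\prod|L'(\xi,0)|$. Dividing, we get
\begin{equation}\label{eachL}
\frac{|\mu_L|\,[\OO_L^\times:U'_L]}{h_L}=\frac{|\mu_K|}{[L:K]}\prod_\xi|r_\xi(x)| .
\end{equation}
Since $p\nmid|\Delta|$, the $p$-adic valuation of the left side is the sum, over all
characters $\eta:\Gal(L/K)\to\OO^\times$, of the integers
\[
m_\eta=\len(\mu_F^\eta)+\len\bigl((U/U'_F)^\eta\bigr)-\len(C^\eta).
\]
Apply M\"obius inversion to \eqref{eachL} over the subfields of the cyclic extension
$F/K$. Only the faithful characters survive on either side, and the factors
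$|\mu_K|/[L:K]$ are prime to $p$. Hence
\[
\sum_{\eta\ \mathrm{faithful}}m_\eta
=\ord_p\prod_{\xi\ \mathrm{faithful}}|r_\xi(\theta)|=0 .
\]
Finally, if $\eta$ is faithful then $\mu_F^\eta=0$ and
$(U/U'_F)^\eta=U^\eta/\OO\theta^\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unit}]
Regard $\eta$ as a lift with values in $\OO^\times$. Restriction to $F$ identifies
$H^i(G_S,T_\eta)$ with $H^i(K_S/F,\Zp(1))^\eta$. By Kummer theory,
$H^1(K_S/F,\Zp(1))$ is the $p$-completion of the $S$-units of $F$, and
$H^2(K_S/F,\Zp(1))$ is an extension of a submodule of $\bigoplus_{w\mid S}\Zp$ by the
$p$-part of the $S$-class group. By \eqref{chars}, $\eta$ does not occur in
$\bigoplus_{w\mid S}\OO$. Therefore
\[
\ker A_\eta=U^\eta,\qquad\coker A_\eta=C^\eta ,
\]
and $z_\eta$ corresponds to $|\Delta|\theta^\eta$. This is nonzero by
Lemma~\ref{index}, since $U^\eta$ has rank one.

Let $h_\eta(0)\in\OO$ be the image of $h_\eta$ under the augmentation map.
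Specializing Theorem~\ref{divisible} gives $z_\eta=h_\eta(0)\delta(A_\eta)$. So by
Lemma~\ref{cramer}(i),
\[
\len(U^\eta/\OO\theta^\eta)=\ord_ph_\eta(0)+\len(C^\eta).
\]
By Lemma~\ref{index} the nonnegative integers $\ord_ph_\eta(0)$ have sum zero, so
each is zero. As $R$ is local, $h_\eta$ is a unit.
\end{proof}

\section{The characteristic ideals}\label{final}

We can now prove the theorem of the introduction.

\begin{theorem}
For $\eps=\pm1$, the module $X^\eps=\Hom(\Sel_p^\eps(E/\Q_\infty),\Qp/\Zp)$ is
finitely generated and torsion over $\Lambda$, and
$\ch_\Lambda(X^\eps)=\LL_E^\eps\Lambda$.
\end{theorem}

\begin{proof}
Write $A=A_{\Psi_E}$ and $z=z_{\Psi_E}$. By \eqref{shapiro},
$\ker A=\HH^1\otimes\OO$ and $\coker A=\HH^2\otimes\OO$. Apply the map $R\to\LO$ of
Section~\ref{units} to Theorems~\ref{divisible} and~\ref{unit} for $\eta=\eta_E$.
This shows that $z$ is a unit multiple of $\delta(A)$.

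By Corollary~\ref{zetaL}, $\Col^\eps(z)$ is a unit multiple of $\LL_E^\eps$, which is
not zero. Hence $\delta(A)\ne0$. By Lemma~\ref{cramer}(i), $\ker A$ is torsion-free
of rank one, so $\Col^\eps$ is injective on it. Proposition~\ref{pt} now gives an
exact sequence
\[
0\longrightarrow\ker A/\LO\delta(A)\longrightarrow\LO/\LL_E^\eps\LO
\longrightarrow X^\eps\otimes\OO\longrightarrow\coker A\longrightarrow0 .
\]
By Lemma~\ref{cramer}(i) again, the two outer modules are torsion and have the same
characteristic ideal. So $X^\eps\otimes\OO$ is finitely generated and torsion, with
characteristic ideal $\LL_E^\eps\LO$. Since $\LO$ is finite and free over $\Lambda$,
the theorem follows.
\end{proof}

\end{document}
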